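\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\title{High variational order at quasi-polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
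We prove that any symmetric integrator can be raised to order $r$ by composing at most $r^{8+\log_2 r}$ real substeps, whereas the classical constructions need exponentially many. Together with the duplication of variables, this gives discretizations of variational order $r$ for forced Lagrangian systems at the same cost. It applies equally to explicit symplectic methods and to Trotter product formulas. For analytic systems the error decreases geometrically with $r$ at a fixed step size. The same idea shows that there is no order barrier for complex substeps with positive real part.
\end{abstract}

\tableofcontents

\section{Introduction}

{\sl Geometric integration} looks for numerical schemes that share the structure of the equation they approximate (see \cite{HLW}). In mechanics, a systematic source of such schemes is the discretization of the action. The resulting {\sl variational integrators} are symplectic and satisfy a discrete Noether theorem, and their order can be read from the discrete Lagrangian \citep{MW,PC}. \cite{MS} extended this last property to systems with external forces, by means of the duplication of variables of \cite{Galley}.

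These results tell us how to recognize a method of high order, but not how much it must cost. Galerkin methods reach order $2s$ with $s$ stages \citep{OV}, but the stages are coupled by a nonlinear system that has to be solved exactly for the structure to be kept. Extrapolation reaches order $r$ with polynomially many steps of a basic method, but it takes linear combinations, which destroy the structure (see \cite{BCR,CM,LKW}). The general technique that keeps both the structure and the explicitness of a basic method $\Phi$ is {\sl composition},
\begin{equation}\label{eq:comp}
\Phi_{\gamma_N h}\circ\cdots\circ\Phi_{\gamma_1 h}\; .
\end{equation}
If $\Phi$ is symmetric, the triple jump of \cite{CG}, \cite{Suzuki} and \cite{Yoshida} gives even order $r$ with $N=3^{r/2-1}$, and Suzuki's variant with shorter substeps uses $N=5^{r/2-1}$. More economical coefficients have been computed for particular orders (see \cite{KL,Blanes} and the survey \cite{BCM}). However, all the constructions of arbitrary order known to us have exponential length. This is also what a count of parameters suggests, since the number of order conditions grows exponentially \citep{MSS}. The same growth limits the efficiency of product formulas in quantum simulation \citep{BACS,CSTWZ}.

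In this paper we show that the count is misleading. For every $r$ there are real coefficients, independent of the system and of the symmetric method $\Phi$, for which \eqref{eq:comp} has order $r$ and
\[
N\le r^{\,8+\log_2 r}\; .
\]
All the intermediate times lie in $[0,h]$. For analytic systems the error is bounded by a constant times $(h/h_*)^{r+1}$, where neither the constant nor $h_*$ depends on $r$. An accuracy $\varepsilon$ then costs $\exp\Oh\big((\log\log\varepsilon^{-1})^2\big)$ basic steps, in place of the $\exp\Oh\big(\sqrt{\log\varepsilon^{-1}}\big)$ given by Suzuki's formulas.

A key ingredient is that the local errors of a method of order $r$ add linearly up to order $2r+1$. To double the order it is therefore enough to solve a quadrature problem for polynomials in two variables, and we solve it with $\Oh(r^2)$ real steps. The linear behaviour is familiar from extrapolation \citep{BCR,CM} and from compositions of high-order basic methods \citep{Blanes}. The use of quadrature to cancel all the terms that are linear in a perturbation goes back to \cite{McL} (see also \cite{LR}). The pulse sequences of \cite{Uhrig} are a precedent, in a different problem, for meeting many conditions with few parameters. What we add is a real solution of polynomial size of the doubling conditions, and the analysis of its iteration.

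Finally, order doubling also removes a limitation that is specific to strongly dissipative systems. These cannot be run backwards in time, so one uses complex substeps with positive real part. Recursive constructions of this kind reach order $14$ \citep{CCDV,HO}, and \cite{BCCM} found a method of order $16$. \cite{BLM} obtained every order for splittings in which only one of the two flows is restricted. We prove that every order is attained with all the substeps in the sector $|\arg\gamma|<\pi/3$.

\section{Forced Lagrangian systems and their discretization by duplication}\label{sec:forced}

Let $X$ be a smooth vector field with flow $\varphi_t$. All our estimates are local, and we work in coordinates.

\begin{definition}
A {\bf method} for $X$ is a family of maps $\Phi_h(x)$, smooth in $(h,x)$ near $h=0$, with $\Phi_0=\id$ and $\partial_h\Phi_h|_{h=0}=X$. It has {\bf order} $r$ if $\Phi_h=\varphi_h+\Oh(h^{r+1})$, and it is {\bf symmetric} if $\Phi_{-h}\circ\Phi_h=\id$.
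\end{definition}

If $\Phi$ is symmetric and $\Phi_h=\varphi_h+h^kE+\Oh(h^{k+1})$ with $k\ge 2$, then $(1+(-1)^k)E=0$. Hence a symmetric method of odd order $r$ has order $r+1$. In particular, every symmetric method has order $2$.

Consider now a regular Lagrangian $L(q,v)$ and an external force $F(q,v)$ on $\R^n$, with equations of motion
\begin{equation}\label{eq:FEL}
\frac{\dd}{\dd t}\frac{\partial L}{\partial v}-\frac{\partial L}{\partial q}=F\; .
\end{equation}
Write $\bq=(q,\bar q)$ and $\bv=(v,\bar v)$. The {\sl duplicated Lagrangian} is
\[
\bL(\bq,\bv)=L(\bar q,\bar v)-L(q,v)+\tfrac12\big\langle F(q,v)+F(\bar q,\bar v),\,\bar q-q\big\rangle\; .
\]
It changes sign when the two copies are exchanged. We will use the following facts from \cite{MS}. The Lagrangian $\bL$ is regular near the set of {\sl identities} $\{q=\bar q,\ v=\bar v\}$. This set is invariant under the Euler--Lagrange flow of $\bL$, and the restricted flow is that of \eqref{eq:FEL}. In the sequel we stay near the identities.

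\begin{definition}
An {\bf admissible discretization} of $\bL$ is a function
\[
\bL_d(\bq_0,\bq_1,h)=h\,\Lambda\Big(\bq_0,\frac{\bq_1-\bq_0}{h},h\Big),\qquad \Lambda\ \text{smooth},\quad \Lambda(\cdot,\cdot,0)=\bL\; ,
\]
that changes sign when the two copies are exchanged and satisfies $\bL_d(\bq_1,\bq_0,-h)=-\bL_d(\bq_0,\bq_1,h)$. It has {\bf variational order} $r$ if
\[
\bL_d(\bq(0),\bq(h),h)=\int_0^h\bL(\bq,\dot\bq)\,\dd t+\Oh(h^{r+1})
\]
along the solutions of the Euler--Lagrange equations, locally uniformly in the initial condition.
\end{definition}

The midpoint and trapezoidal rules are admissible. It will be convenient to carry the action along as an additional variable $z$.

\begin{lemma}\label{lem:method}
If $\bL_d$ is admissible, the equations
\[
\bp_0=-D_1\bL_d(\bq_0,\bq_1,h),\qquad \bp_1=D_2\bL_d(\bq_0,\bq_1,h),\qquad z_1=z_0+\bL_d(\bq_0,\bq_1,h)
\]
define a symmetric method for the Hamiltonian equations of $\bL$ together with $\dot z=\bL$. This method leaves invariant the image of the identities under the Legendre transformation.
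\end{lemma}

\begin{proof}
With $\bq_1=\bq_0+h\bv$, the equations read $\bp_0=\Lambda_{\bv}-h\Lambda_{\bq}$, $\bp_1=\Lambda_{\bv}$ and $z_1=z_0+h\Lambda$. At $h=0$ the first one is the Legendre transformation of $\bL$, so it determines $\bv$ smoothly. The derivative of $(\bq_1,\bp_1,z_1)$ at $h=0$ is $(\bv,\bL_{\bq},\bL)$, as required. Symmetry follows from $\bL_d(\bq_1,\bq_0,-h)=-\bL_d(\bq_0,\bq_1,h)$. Since $\bL_d$ is odd, the method commutes with the involution $(q,\bar q,p,\bar p)\mapsto(\bar q,q,-\bar p,-p)$. The fixed points of this involution are the images of the identities.
\end{proof}

\section{Composition methods and order doubling}\label{sec:doubling}

We will describe a composition by its intermediate times.

\begin{definition}
A {\bf path} with $m$ steps is a sequence $c=(c_0,\dots,c_m)$ of real or complex numbers with $c_0=0$ and $c_m=1$. Its {\bf steps} are $\gamma_i=c_i-c_{i-1}$. It is {\bf palindromic} if $\gamma_i=\gamma_{m+1-i}$ for all $i$. Given a method $\Phi$ we write
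\[
\Phi^c_h=\Phi_{\gamma_mh}\circ\cdots\circ\Phi_{\gamma_1h}\; .
\]
\end{definition}

Null steps are always omitted. When the path is complex, $X$ and $\Phi$ are assumed to be holomorphic. Observe that $\Phi^c$ is again a method, and that it is symmetric if $\Phi$ is symmetric and $c$ is palindromic. Moreover $(\Phi^c)^{c'}=\Phi^{c''}$, where $c''$ is obtained by replacing each step of $c'$ with an affine copy of $c$.

\begin{definition}
Let $r\ge2$ be even. Denote by $\mathcal P_r$ the space of polynomials $P(s,t)$ of degree at most $2r+1$ that are antisymmetric, $P(t,s)=-P(s,t)$, and divisible by $(t-s)^{r+1}$. A path $c$ is {\bf $r$-cancelling} if
\[
\sum_{i=1}^mP(c_{i-1},c_i)=0\qquad\text{for all }P\in\mathcal P_r\; .
\]
\end{definition}

\begin{lemma}\label{lem:pal}
If $c$ is $r$-cancelling, then so is the palindromic path with steps
\[
\tfrac12\gamma_1,\dots,\tfrac12\gamma_m,\tfrac12\gamma_m,\dots,\tfrac12\gamma_1\; .
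\]
\end{lemma}

\begin{proof}
The sum of $P$ along the new path equals the sum along $c$ of the polynomial
\[
P(s/2,t/2)+P(1-t/2,1-s/2)\; ,
\]
which belongs to $\mathcal P_r$.
\end{proof}

\begin{theorem}\label{thm:doubling}
Let $\Phi$ be a symmetric method of even order $r$, and let $c$ be a palindromic $r$-cancelling path. Then $\Phi^c$ is a symmetric method of order $2r+2$.
\end{theorem}

\begin{proof}
Transport the error of one step back to time zero, defining
\begin{equation}\label{eq:G}
G(s,t)=\varphi_{-t}\circ\Phi_{t-s}\circ\varphi_s=\id+e(s,t)\; .
\end{equation}
Since $\Phi$ has order $r$, the function $e(s,t)(y)$ is $(t-s)^{r+1}$ times a smooth function of $(s,t,y)$. Hence both $e$ and its derivative in $y$ are $\Oh(|t-s|^{r+1})$. When such maps are composed their errors add, up to terms bounded by products of two errors. We use this twice. First, the exact flows cancel between consecutive factors, and so
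\begin{align}
\varphi_{-h}\circ\Phi^c_h&=G(c_{m-1}h,c_mh)\circ\cdots\circ G(c_0h,c_1h)\notag\\
&=\id+\sum_{i=1}^me(c_{i-1}h,c_ih)+\Oh(h^{2r+2})\; .\label{eq:linear}
\end{align}
Second, the symmetry of $\Phi$ says that $G(t,s)\circ G(s,t)=\id$, and so
\begin{equation}\label{eq:anti}
e(s,t)+e(t,s)=\Oh(|t-s|^{2r+2})\; .
\end{equation}

Fix $y$, and let $P$ be the Taylor polynomial of degree $2r+1$ of $e(s,t)(y)$ at $s=t=0$. It is divisible by $(t-s)^{r+1}$, and by \eqref{eq:anti} it is antisymmetric. For every $h$, the components of $(s,t)\mapsto P(hs,ht)$ therefore belong to $\mathcal P_r$, and $\sum_iP(c_{i-1}h,c_ih)=0$. Thus the sum in \eqref{eq:linear} is $\Oh(h^{2r+2})$, and $\Phi^c$ has order $2r+1$. Being symmetric, it has order $2r+2$.
\end{proof}

The same proof applies to holomorphic maps of a complex Banach space, with components replaced by continuous linear functionals.

\section{Cancelling paths with real steps}\label{sec:real}

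The space $\mathcal P_r$ has dimension $\Oh(r^2)$. The cancelling conditions are nevertheless not linear in the unknowns: every step has weight one, and each step must begin where the previous one ends. We deal with the second constraint by using closed loops based at $0$, which can be concatenated freely. We deal with the first by turning real weights into lengths of intervals.

\begin{proposition}\label{prop:quad}
Let $d\ge3$ be odd. There is a path $c$ contained in $[0,1]$, with at most $4d(d+1)+1$ steps, such that
\begin{equation}\label{eq:quad}
\sum_iP(c_{i-1},c_i)=\int_0^1\partial_2P(t,t)\,\dd t
\end{equation}
for every antisymmetric polynomial $P$ of degree at most $d$. Here $\partial_2$ is the derivative in the second argument.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fekete} there are nodes $a_1,\dots,a_d\in[0,1]$ whose Lagrange polynomials satisfy $|\ell_j|\le1$ on $[0,1]$. The polynomial $\partial_2P(\cdot,t)$ has degree at most $d-1$. Interpolating it at these nodes and evaluating at $t$ gives
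\[
\partial_2P(t,t)=\sum_{j=1}^d\ell_j(t)\,\partial_2P(a_j,t)\; .
\]
Put $g_j(t)=P(a_j,t)-P(0,t)$. Since $\sum_j\ell_j=1$ and $P(0,0)=0$, we obtain
\begin{equation}\label{eq:defect}
\int_0^1\partial_2P(t,t)\,\dd t=P(0,1)+\sum_{j=1}^d\int_0^1\ell_j(t)\,g_j'(t)\,\dd t\; .
\end{equation}

The positive and negative parts of $\ell_j$ take values in $[0,1]$. By Lemma \ref{lem:markov}, each of them has the same moments of degrees $0,\dots,d-1$ as the indicator function of a union of at most $(d+1)/2$ intervals. Orient the intervals of the positive part forwards and those of the negative part backwards. This gives at most $d+1$ pairs $\alpha_{jk},\beta_{jk}\in[0,1]$, independent of $P$, such that
\begin{equation}\label{eq:intervals}
\int_0^1\ell_j\,g_j'\,\dd t=\sum_k\big(g_j(\beta_{jk})-g_j(\alpha_{jk})\big)\; ,
\end{equation}
because $g_j'$ has degree at most $d-1$.

By antisymmetry, each term is the sum of $P$ along a closed loop of four steps:
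\[
g_j(\beta)-g_j(\alpha)=P(0,\alpha)+P(\alpha,a_j)+P(a_j,\beta)+P(\beta,0)\; .
\]
Let $c$ run through all the loops
\[
0\longrightarrow\alpha_{jk}\longrightarrow a_j\longrightarrow\beta_{jk}\longrightarrow0
\]
and then take the step $0\to1$. There are at most $d(d+1)$ loops, and \eqref{eq:quad} follows from \eqref{eq:defect} and \eqref{eq:intervals}.
\end{proof}

\begin{corollary}\label{cor:real}
For every even $r\ge2$ there is a palindromic $r$-cancelling path contained in $[0,1]$ with at most $8(2r+1)(2r+2)+2$ steps.
\end{corollary}

\begin{proof}
If $P\in\mathcal P_r$ then $\partial_2P(t,t)=0$. Apply Proposition \ref{prop:quad} with $d=2r+1$, and then Lemma \ref{lem:pal}.
\end{proof}

\section[Variational order with quasi-polynomially many substeps]{Main result. Variational order with quasi-polynomially many substeps}\label{sec:main}

For $l\ge1$ put $r_l=2^{l+1}-2$, so that $r_1=2$ and $r_{l+1}=2r_l+2$. Let $c^{(l)}$ be the path given by Corollary \ref{cor:real} for $r=r_l$. Its number of steps satisfies
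\begin{equation}\label{eq:ml}
m_l\le 8\,(2^{l+2}-3)(2^{l+2}-2)+2\le2^{2l+7}\; .
\end{equation}
Starting from a symmetric method $\Phi$, define
\begin{equation}\label{eq:rec}
\Psi^{(1)}=\Phi,\qquad\Psi^{(l+1)}=\big(\Psi^{(l)}\big)^{c^{(l)}}\; .
\end{equation}
We can now state our main theorem.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is a palindromic path $c$ contained in $[0,1]$, with at most
\[
r^{\,8+\log_2r}
\]
steps, such that $\Phi^c$ has order $r$ for every symmetric method $\Phi$ of every smooth vector field.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:doubling} and induction, $\Psi^{(l)}$ is symmetric and has order $r_l$. It is of the form $\Phi^c$, where $c$ does not depend on $\Phi$. The path $c$ is palindromic and contained in $[0,1]$, because both properties survive the replacement of steps by affine copies of a path that has them. By \eqref{eq:ml}, its number of steps is at most
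\[
m_1\cdots m_{l-1}\le2^{(l-1)(l+7)}\; .
\]
Take the least $l$ with $r_l\ge r$. Then $2^l\le r+1\le2r$, so $l-1\le\log_2r$, and the bound follows.
\end{proof}

The method $\Phi^c$ keeps every property of $\Phi$ that is stable under composition. This includes the preservation of a symplectic or Poisson structure, a volume form, a first integral or a constraint. It also includes the preservation of coadjoint orbits, which is the aim of the integrators for double-bracket dissipation in \cite{BFMB}. For Lagrangian systems, the composition can be performed on the action itself (cf.\ \cite{MW}).

\begin{theorem}\label{thm:var}
Let $(L,F)$ be a regular forced Lagrangian system and $\bL_d$ an admissible discretization of its duplicated Lagrangian. Let $\gamma_1,\dots,\gamma_N$, with $N\le r^{8+\log_2r}$, be the steps of the path of Theorem \ref{thm:main}. For small $h\neq0$, the critical value
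\[
\bL_d^c(\bq_0,\bq_N,h)=\mathop{\mathrm{crit}}_{\bq_1,\dots,\bq_{N-1}}\ \sum_{i=1}^N\bL_d(\bq_{i-1},\bq_i,\gamma_ih)
\]
defines, locally, an admissible discretization of variational order $r$. Its restriction to the identities is an integrator of order $r$ for \eqref{eq:FEL}, and one step of this integrator consists of $N$ steps of the integrator defined by $\bL_d$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the method of Lemma \ref{lem:method}. The interior points are critical exactly when the momenta match at each of them, that is, when they are produced by the successive substeps of $\Phi^c_h$. Along these substeps
\[
\bq_N=\bq_0+h\mathbf w,\qquad z_N=z_0+h\zeta\; ,
\]
where $\mathbf w$ and $\zeta$ are smooth functions of $(\bq_0,\bp_0,h)$. At $h=0$ they are the velocity and the Lagrangian. Since $\bL$ is regular, we can solve locally for $\bp_0$ in terms of $(\bq_0,\mathbf w,h)$. This determines the critical point and shows that $\bL_d^c=h\zeta$ has the required form. The two sign conditions follow from those of $\bL_d$, from the uniqueness of the critical point and from the fact that $c$ is palindromic.

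Differentiating the critical value gives $-D_1\bL_d^c=\bp_0$ and $D_2\bL_d^c=\bp_N$. Hence the method defined by $\bL_d^c$ is $\Phi^c$, which has order $r$ by Theorem \ref{thm:main}. All its substeps preserve the identities, where the exact flow is that of \eqref{eq:FEL}. This proves the last assertion.

Finally, start $\Phi_h^c$ at the initial condition of a solution $\bq(t)$. Order $r$ in the variables $\bq$ and $z$ means that
\[
\bq_N=\bq(h)+\Oh(h^{r+1}),\qquad\bL^c_d(\bq(0),\bq_N,h)=\int_0^h\bL\,\dd t+\Oh(h^{r+1})\; .
\]
The derivative $D_2\bL_d^c$ is bounded while $\mathbf w$ stays in a compact set. We may therefore replace $\bq_N$ by $\bq(h)$ in the second formula, which gives variational order $r$.
\end{proof}

\begin{example}\label{ex:verlet}
Take $L=\frac12v^TMv-V(q)$ and discretize $\bL$ by the trapezoidal rule,
\[
\bL_d=\tfrac h2\big(\bL(\bq_0,\bv)+\bL(\bq_1,\bv)\big),\qquad\bv=(\bq_1-\bq_0)/h\; .
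\]
At the identities the method is
\[
Mv=p_0-\tfrac h2\big(\nabla V(q_0)-F(q_0,v)\big),\qquad q_1=q_0+hv,\qquad p_1=Mv-\tfrac h2\big(\nabla V(q_1)-F(q_1,v)\big)\; .
\]
For a Rayleigh force $F=-D(q)v$, each substep needs one new evaluation of $\nabla V$ and the solution of a linear system. For $F=0$ this is the St\"ormer--Verlet method. We obtain in that case an explicit symplectic method of order $r$ with at most $r^{8+\log_2r}$ new evaluations of $\nabla V$ per step.
\end{example}

\begin{remark}\label{rem:lower}
Nested doubling cannot give a polynomial bound. Suppose that a real path raises every symmetric method of order $r$ to order $2r+2$. Testing it on $\Phi_h(x)=x+h+h^k$ gives $\sum_i\gamma_i^k=0$ for the $r/2+1$ odd values of $k$ between $r+1$ and $2r+1$. If the $|\gamma_i|$ took at most $r/2+1$ values, a Vandermonde argument would show that each value occurs equally often with both signs, contradicting $\sum_i\gamma_i=1$. So the path has at least $r/2+2$ steps. Any recursion of the form \eqref{eq:rec} therefore needs at least $2^{l(l-1)/2}$ substeps to reach order $r_l$. Within this class, our exponent is asymptotically optimal up to a factor $2$.
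\end{remark}

\subsection{Convergence as the order grows}

A bound on the number of substeps would be of little use if the error constants grew too quickly. We now show that they grow at most geometrically, uniformly in the dimension.

\begin{theorem}\label{thm:conv}
Let $B$ be the open ball of centre $x_0$ and radius $\rho$ in a complex Banach space. Let $X$ be holomorphic on $B$, with $\|X\|\le K$. Let $\Phi$ be a symmetric method for $X$ that is holomorphic for $x\in B$ and $|h|<\rho/K$, and satisfies there $\|\Phi_h(x)-x\|\le K|h|$. Put $h_*=2^{-12}\rho/K$. Then, for every $l\ge1$ and $|h|<h_*$, the point $\Psi^{(l)}_h(x_0)$ is defined and
\[
\big\|\Psi^{(l)}_h(x_0)-\varphi_h(x_0)\big\|\le\rho\,\big(|h|/h_*\big)^{r_l+1}\; .
\]
\end{theorem}

\begin{proof}
After rescaling we may assume that $x_0=0$ and $\rho=K=1$. Let $R=1/16$, and consider on the disc $|t|<R$ the pseudo-hyperbolic distance
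\[
\delta(s,t)=\frac{R\,|t-s|}{|R^2-\bar st|}\; .
\]
Its balls are Euclidean discs, and hence convex. Moving one end point at a time, we see that
\begin{equation}\label{eq:mono}
\delta(s',t')\le\delta(s,t)\qquad\text{whenever $s'$ and $t'$ lie on the segment }[s,t]\; .
\end{equation}
Define $G_l(s,t)=\varphi_{-t}\circ\Psi^{(l)}_{t-s}\circ\varphi_s$ as in \eqref{eq:G}, and put
\[
\sigma_1=1,\qquad\sigma_{l+1}=\sigma_l\,(2m_l)^{-1/(r_l+1)}\; .
\]
We claim that $G_l(s,t)(y)$ is defined and holomorphic for $\delta(s,t)<\sigma_l$ and $\|y\|<2^{-l}$, and that
\begin{equation}\label{eq:claim}
\|G_l(s,t)(y)-y\|\le2^{-l}\big(\delta(s,t)/\sigma_l\big)^{r_l+1}\; .
\end{equation}
Since $\Psi^{(l)}$ has order $r_l$, the function $G_l(s,t)(y)-y$ vanishes to order $r_l+1$ at $t=s$. By the Schwarz lemma in the variable $R(t-s)/(R^2-\bar st)$, it is enough to prove the bound $2^{-l}$ on the whole domain.

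For $l=1$, the three maps in $G_1$ move a point by at most $|s|+|t-s|+|t|<1/4$ in total. They are therefore defined when $\|y\|<1/2$, and the bound holds.

Suppose that the claim holds for $l$. Let $\delta(s,t)<\sigma_{l+1}$ and $\|y\|<2^{-l-1}$, and put $s_i=s+c_i^{(l)}(t-s)$. Then
\[
G_{l+1}(s,t)=G_l(s_{m_l-1},s_{m_l})\circ\cdots\circ G_l(s_0,s_1)\; .
\]
The points $s_i$ lie on $[s,t]$, because $c^{(l)}$ is contained in $[0,1]$. By \eqref{eq:mono} and \eqref{eq:claim}, each factor moves a point of the ball of radius $2^{-l}$ by at most
\[
2^{-l}(\sigma_{l+1}/\sigma_l)^{r_l+1}=2^{-l-1}/m_l\; .
\]
The successive images of $y$ therefore stay in that ball, and the total displacement is at most $2^{-l-1}$. This proves the claim.

By \eqref{eq:ml}, and since $r_j+1\ge\frac34\,2^{j+1}$,
\[
\log_2\frac1{\sigma_l}\le\sum_{j\ge1}\frac{2j+8}{r_j+1}\le\frac43\sum_{j\ge1}\frac{2j+8}{2^{j+1}}=8\; .
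\]
Take $s=0$, $t=h$ and $y=0$, so that $\delta(s,t)/\sigma_l\le2^{12}|h|$. We have $\Psi_h^{(l)}(0)=\varphi_h\big(G_l(0,h)(0)\big)$, with $\|G_l(0,h)(0)\|\le1/4$. By the Cauchy estimate for $\varphi_h-\id$, the map $\varphi_h$ is $2$-Lipschitz on the ball of radius $1/4$. The result follows from \eqref{eq:claim}.
\end{proof}

\begin{corollary}\label{cor:cost}
Let $L$, $F$ and the admissible discretization $\bL_d$ be real analytic, and consider a solution of \eqref{eq:FEL} on $[0,T]$. There is a fixed step size $h$ for which the integrators of Theorem \ref{thm:var} approximate this solution at the grid points with error at most $\varepsilon$, using
\[
\exp\Oh\big((\log\log\varepsilon^{-1})^2\big)
\]
basic steps in total, as $\varepsilon\to0$.
\end{corollary}

\begin{proof}
By compactness, Theorem \ref{thm:conv} applies with the same $\rho$ and $K$ at every point of a neighbourhood of the solution. Fix $h\le h_*/2$ dividing $T$. The local errors of $\Psi^{(l)}$ are at most $\rho\,2^{-r_l-1}$. Propagating them with the exact flow, we find that for large $l$ the numerical solution stays in the neighbourhood and has error at most $C2^{-r_l}$, with $C$ independent of $l$. Thus an order $r_l=\Oh(\log\varepsilon^{-1})$ suffices, and Theorem \ref{thm:main} gives the cost.
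\end{proof}

\begin{example}\label{ex:trotter}
Let $H=H_1+\dots+H_J$ be a sum of bounded self-adjoint operators, and put $\lambda=\sum_j\|H_j\|$. The Strang splitting
\[
\Phi_h(U)=e^{-ihH_1/2}\cdots e^{-ihH_J/2}\,e^{-ihH_J/2}\cdots e^{-ihH_1/2}\,U
\]
is a symmetric method for $\dot U=-iHU$. It satisfies the hypotheses of Theorem \ref{thm:conv} at the identity operator, with $\rho=1$ and $K=4\lambda$. Divide $[0,T]$ into $n=\lceil2^{15}\lambda T\rceil$ steps, so that $h\le h_*/2$. All the factors are unitary, so the errors of the steps add, and the total error at order $r$ is at most $n2^{-r-1}$. Hence, for $0<\varepsilon\le1/4$, the operator $e^{-iTH}$ is within $\varepsilon$ in norm of a product of at most
\[
2Jn\,r^{\,8+\log_2r},\qquad r=\lceil\log_2(n/\varepsilon)\rceil,
\]
exponentials $e^{-itH_j}$ with real $t$. The factor that multiplies $Jn$ is quasi-polynomial in $\log(n/\varepsilon)$. For Suzuki's formulas the corresponding factor is $\exp\Oh\big(\sqrt{\log(n/\varepsilon)}\big)$ \citep{BACS}. A logarithmic dependence on $\varepsilon^{-1}$ is known for algorithms that use auxiliary qubits and controlled operations \citep{LC}, but these are not product formulas.
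\end{example}

\section{Complex steps for dissipative systems}\label{sec:complex}

A real composition of order greater than two must satisfy $\sum_i\gamma_i^3=0$, and so it has negative steps. This is harmless for \eqref{eq:FEL} when $h$ is small, but it excludes forces such as viscosity in a continuum. With complex steps, cancelling the error of a method of order $r$ requires an angle of about $1/r$. These angles have a divergent sum when the order is raised by two at a time. They have a convergent sum when the order is doubled.

\begin{proposition}\label{prop:sector}
Let $r\ge2$ be even and $\frac{\pi}{2(r+1)}<\theta<\frac\pi2$. There is an $r$-cancelling path whose steps all lie in the sector $S=\{\gamma\ne0:\ |\arg\gamma|<\theta\}$.
\end{proposition}

\begin{proof}
Put $d=2r+1$ and $\Gamma(\gamma)=(\gamma^{r+1},\dots,\gamma^d)\in\C^{r+1}$. We will find steps in $S$ whose partial sums $c_i$ satisfy
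\begin{equation}\label{eq:moments}
\sum_i\gamma_i^{\,k}\,c_{i-1}^{\,j}=0,\qquad r+1\le k\le d,\quad 0\le j\le d\; .
\end{equation}
This is enough. Indeed, the conditions \eqref{eq:moments} are invariant under translation, dilation and conjugation of the $c_i$. Appending the conjugate steps makes the total sum real and positive, and dividing by this sum gives a path. This path is $r$-cancelling, since the polynomials $(t-s)^ks^j$ span a space that contains $\mathcal P_r$.

\smallskip
\emph{Step 1. The convex cone generated by $\Gamma(S)$ is all of $\C^{r+1}$.} Otherwise it lies in a closed half-space, and some nonzero polynomial $\sum_{k>r}a_k\gamma^k$ has nonnegative real part on $S$. Letting $|\gamma|\to0$, the same holds for its lowest nonzero term $a_k\gamma^k$. This is impossible, because the argument of $\gamma^k$ covers an interval of length $2k\theta>\pi$.

\smallskip
\emph{Step 2. There is a block $B(v)$ of steps in $S$, depending continuously on $v\in\C^{r+1}$ for $|v|\le1$, such that $\sum\Gamma(\gamma_i)=v$ and $x=\sum\gamma_i$ does not depend on $v$.} The derivatives of $\gamma,\gamma^{r+1},\dots,\gamma^d$ are linearly independent functions. Hence the map $\zeta\mapsto\sum_i(\zeta_i,\Gamma(\zeta_i))$ is locally invertible at some point of $S^{r+2}$. This gives $u\in\C^{r+1}$, $\eta>0$ and a continuous map $\zeta(v)\in S^{r+2}$, defined for $|v|\le\eta$, such that $\sum_i\zeta_i(v)$ is constant and $\sum_i\Gamma(\zeta_i(v))=u+v$.

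By Step 1, $-u$ is a finite sum $\sum_a\lambda_a\Gamma(\xi_a)$ with $\lambda_a\ge0$ and $\xi_a\in S$. The vector
\[
b=nu+\sum_a\lfloor n\lambda_a\rfloor\,\Gamma(\xi_a)
\]
is bounded independently of the integer $n$, so we can fix $n$ with $|b|+1\le n\eta$. Let $B(v)$ consist of $n$ copies of $\zeta((v-b)/n)$, followed by $\lfloor n\lambda_a\rfloor$ copies of each $\xi_a$. It has the required properties. Note that $x\neq0$, since $\operatorname{Re}x>0$.

\smallskip
\emph{Step 3. Concatenation.} Let $W$ be the space of polynomial maps $w=(w_{r+1},\dots,w_d):[0,1]\to\C^{r+1}$ of degree at most $d$, with the supremum norm. For $\|w\|\le1$, concatenate the blocks $B(w(\nu/J))$ for $\nu=1,\dots,J$. Inside the $\nu$-th block we have $c_{i-1}=\nu x+\Oh(1)$. Therefore
\[
\frac1{J^{j+1}x^j}\sum_i\gamma_i^{\,k}c_{i-1}^{\,j}=\frac1J\sum_{\nu=1}^J\Big(\frac\nu J\Big)^jw_k\Big(\frac\nu J\Big)+\Oh\Big(\frac1J\Big)\longrightarrow\int_0^1t^jw_k(t)\,\dd t
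\]
as $J\to\infty$, uniformly in $w$. The left-hand sides define a continuous map $f_J(w)$, and the limits define a linear isomorphism $f$ from $W$ onto $\C^{(r+1)(d+1)}$. For large $J$, the map $w\mapsto w-f^{-1}(f_J(w))$ sends the unit ball of $W$ into itself. By Brouwer's theorem it has a fixed point. There $f_J(w)=0$, which is \eqref{eq:moments}.
\end{proof}

\begin{theorem}\label{thm:sector}
For every $r$ there is a palindromic path $c$, whose steps satisfy $|\arg\gamma_i|<\pi/3$, such that $\Phi^c$ has order $r$ for every symmetric holomorphic method $\Phi$.
\end{theorem}

\begin{proof}
We have $\sum_{l\ge1}1/(r_l+1)=\frac13+\frac17+\frac1{15}+\dots<\frac23$. We can therefore choose angles $\theta_l>\pi/(2(r_l+1))$ with $\sum_l\theta_l<\pi/3$. Proposition \ref{prop:sector} and Lemma \ref{lem:pal} give palindromic $r_l$-cancelling paths whose steps satisfy $|\arg\gamma|<\theta_l$. Use these paths in \eqref{eq:rec}. By Theorem \ref{thm:doubling}, $\Psi^{(l)}$ has order $r_l$. Each of its steps is a product of one step from each level, so its argument is smaller than $\pi/3$ in absolute value.
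\end{proof}

Applied to the Strang splitting of two generators of semigroups that are holomorphic in the sector $|\arg t|<\pi/3$, this gives splittings of every order in which all the factors are defined. The order here is the classical one. Error estimates for unbounded operators require additional regularity of the solution (see \cite{HO}), which we do not discuss.

\section{Conclusions and future work}

The results obtained above are the following:
\begin{enumerate}
\item Order $r$ is reached by composing at most $r^{8+\log_2r}$ real substeps of any symmetric method, although the number of order conditions is exponential in $r$.
\item Forced Lagrangian systems admit discretizations of variational order $r$ built from that number of midpoint or trapezoidal steps.
\item For analytic systems these methods converge geometrically in $r$ at a fixed step size. Their cost, and that of the corresponding product formulas, is quasi-polynomial in the number of correct digits.
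\item Compositions with complex steps of positive real part exist for every order.
\end{enumerate}

The following questions remain open:
\begin{enumerate}
\item We do not know whether polynomially many real substeps suffice. By Remark \ref{rem:lower}, this would require a construction other than nested doubling.
\item Our constants have not been optimized, and the methods are not meant to compete at the orders in everyday use. For example, Corollary \ref{cor:real} raises order $16$ to order $34$ with at most $8978$ steps, against $3^9=19683$ for the triple jump. Shorter cancelling paths could be sought numerically.
\item Theorem \ref{thm:sector} gives no bound on the number of complex steps. It would be interesting to know how that number must grow with the order.
\end{enumerate}

\begin{appendices}
\section{Two classical lemmas}

We include proofs of the two facts used in Proposition \ref{prop:quad}. The first is the basic property of Fekete points. The second is a form of Markov's theorem on moments (see \cite{KN}).

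\begin{lemma}\label{lem:fekete}
For every $d$ there are distinct nodes $a_1,\dots,a_d\in[0,1]$ whose Lagrange polynomials satisfy $|\ell_j(t)|\le1$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Choose the nodes to maximize the absolute value of their Vandermonde determinant. Then $\ell_j(t)$ is the determinant with $a_j$ replaced by $t$, divided by the maximizing one.
\end{proof}

\begin{lemma}\label{lem:markov}
Let $d$ be odd and let $w:[0,1]\to[0,1]$ be measurable. There is a union $E$ of at most $(d+1)/2$ disjoint subintervals of $[0,1]$ such that
\[
\int_Et^k\,\dd t=\int_0^1w(t)\,t^k\,\dd t,\qquad k=0,\dots,d-1\; .
\]
\end{lemma}

\begin{proof}
The functions $u:[0,1]\to[0,1]$ form a convex and weak-$*$ compact subset of $L^\infty$. Their moment vectors $\big(\int u\,t^k\,\dd t\big)_{k=0}^d$ therefore form a compact convex set $\mathcal M\subset\R^{d+1}$. Among the functions that share their first $d$ moments with $w$, choose one, $u$, whose last moment is maximal. Its moment vector lies on the boundary of $\mathcal M$, and so it has a supporting hyperplane. In other words, there is a nonzero polynomial $Q$ of degree at most $d$ such that $u$ maximizes $\int uQ\,\dd t$ among all functions with values in $[0,1]$. Then $u$ is almost everywhere the indicator function of $\{Q>0\}$. Since $Q$ changes sign at most $d$ times, this set is, up to finitely many points, a union of at most $(d+1)/2$ intervals.
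\end{proof}
\end{appendices}

\end{document}
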